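\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}

\title[Complex manifolds covered by the polydisk]{On compact complex manifolds whose universal cover is the polydisk or a tube domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Catanese and Franciosi characterized the compact complex surfaces uniformized by the bidisk by a semispecial tensor and the inequalities $K^2>0$, $P_2>0$. We prove such a criterion in every dimension, assuming neither that the canonical bundle is ample nor that the manifold is algebraic or K\"ahler.

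A compact complex $n$-fold is uniformized by the polydisk if and only if it has a semispecial tensor which is reduced and semistable at one point, $K^n\neq 0$, and some plurigenus is positive. There is a similar statement for all symmetric tube domains. For $n\leq 3$ and $K^n>0$ it is enough that $K$ be pseudoeffective. Examples show that the hypotheses are needed, and one of them answers a question of Catanese and Franciosi.
\end{abstract}
\maketitle

\section{Introduction}

By the uniformization theorem, a compact Riemann surface is covered by the upper half-plane $\HH$ exactly when its canonical bundle has positive degree. We look for an equally explicit test for a compact complex manifold $X$ of dimension $n$ to be \emph{uniformized} by the polydisk $\HH^n$, that is, to have $\HH^n$ as universal cover. The expression $dz_1\cdots dz_n/(dz_1\wedge\dots\wedge dz_n)$ is invariant up to sign under $\operatorname{Aut}(\HH^n)$. This leads to the first two notions below, which are taken from \cite{CF} and \cite{CD}.

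\begin{df}
A {\bf semispecial tensor} is a nonzero section of $S^n\Omega^1_X(-K_X)\otimes\eta$, where $\eta^2\cong\hol_X$. A {\bf slope zero tensor} is a nonzero section of $S^{dn}\Omega^1_X(-dK_X)$, for some $d\geq1$.

Such a tensor gives a homogeneous polynomial on each tangent space $T_{X,x}$, up to a scalar. The tensor is {\bf reduced} if this polynomial is squarefree for some $x$. It is {\bf semistable} if, for some $x$, the closure of the $SL(T_{X,x})$-orbit of the polynomial does not contain $0$.
\end{df}

For instance, a product of $n$ independent linear forms is reduced and semistable. The square of a semispecial tensor is a slope zero tensor. Our starting point is the following result.

\begin{teo}[Catanese--Franciosi \cite{CF}]\label{CF}
A compact complex surface is uniformized by $\HH^2$ if and only if it has a semispecial tensor, $K_X^2>0$ and $P_2(X)\geq1$.
\end{teo}

The criteria known in higher dimension replace the two inequalities by ampleness.

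\begin{teo}[\cite{CF} for $n\leq3$; Catanese--Di Scala \cite{CD}]\label{CD}
$X$ is uniformized by $\HH^n$ if and only if $K_X$ is ample and $X$ has a reduced semispecial tensor. For $n\leq 3$ the word ``reduced'' may be omitted.

$X$ is uniformized by a bounded symmetric domain of tube type if and only if $K_X$ is ample and $X$ has a slope zero tensor.
\end{teo}

(Here the tensor is parallel, so reducedness can be tested at any one point.) Theorem \ref{CD} has been extended to orbifolds by Catanese \cite{Ca}, and to klt varieties by Graf and Patel \cite{GP1,GP2}, always for projective varieties with ample (log) canonical class. Our main result is the numerical criterion in all dimensions.

\begin{teo}\label{polydisk}
A compact complex manifold $X$ of dimension $n$ is uniformized by $\HH^n$ if and only if
\begin{enumerate}
\item[(1)] $X$ has a semistable and reduced semispecial tensor;
\item[(2)] $K_X^n\neq0$;
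\item[(3)] $P_m(X)\geq1$ for some $m\geq 1$.
\end{enumerate}
For $n\leq3$ reducedness may be omitted. Condition {\rm(2)} may be replaced by the nonvanishing of any other Chern number, such as $e(X)$ or $\chi(\hol_X)$.
\end{teo}

Semistability is automatic under the earlier hypotheses. For surfaces this is the key step in the proof of Theorem \ref{CF}, and for ample $K_X$ it is Lemma \ref{nec} below. The following special case may be compared with the results of \cite{Be,BPT} on K\"ahler manifolds. No integrability is assumed in it.

\begin{cor}
Let $X$ be a compact complex manifold whose tangent bundle is a direct sum of line bundles. If $e(X)\neq0$ and some plurigenus is positive, then $X$ is projective and is uniformized by the polydisk.
\end{cor}

Theorem \ref{polydisk} will follow from Theorem \ref{CD} and the next statement.

\begin{teo}\label{tube}
A compact complex manifold is uniformized by a bounded symmetric domain of tube type if and only if it has a semistable slope zero tensor, a nonzero Chern number and a positive plurigenus.
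\end{teo}

In low dimension no pluricanonical form is needed. Recall that $K_X$ is pseudoeffective if it has a singular Hermitian metric with positive curvature current.

\begin{teo}\label{psef}
Let $n\leq3$ and $K_X^n>0$. Then in Theorems \ref{polydisk} and \ref{tube} the condition on the plurigenera may be replaced by the pseudoeffectivity of $K_X$.
\end{teo}

Complex tori show that (2) cannot be removed. The other hypotheses are tested by the following examples.

\begin{prop}\label{examples}
There exist:
\begin{enumerate}
\item[(a)] for each $n\geq3$, a projective $n$-fold with a semispecial tensor, $K^n>0$ and $P_2\geq2$, which contains rational curves;
\item[(b)] a threefold satisfying {\rm(1)}, with $K^3>0$, which is not bimeromorphic to a K\"ahler manifold;
\item[(c)] a properly elliptic surface with $q=0$, $P_2=5$ and $h^0(S^2\Omega^1(-K)\otimes\eta)=1$ for some $2$-torsion sheaf $\eta$.
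\end{enumerate}
\end{prop}

By (a), Theorem \ref{CF} does not extend word for word to any dimension $n\geq3$. Example (c) answers negatively the Question in \cite{CF}, which asks whether a surface with $q=0$, $P_2\geq 2$ and such a unique tensor is uniformized by the bidisk. We have not settled the following.

\smallskip
\noindent{\bf Question.} \emph{Does Theorem \ref{psef} hold for $n\geq4$?}
\smallskip

The main task is to prove that $X$ is Moishezon. The tensor and a pluricanonical form define a meromorphic connection. By a principle of Dumitrescu \cite{Du}, based on Gromov's theory of rigid structures, its local symmetries sweep out the fibres of the algebraic reduction. We show that these orbits cannot degenerate, by expressing their volume through Lie algebra cohomology. This step adapts an idea from the study of compact locally homogeneous manifolds, due to Benoist--Labourie, Morita and Tholozan \cite{BL,Mo,Th}.

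The disk factors cause a separate difficulty. The tensor of the polydisk is preserved by every product of maps of one variable, so it is not a rigid structure and determines no Cartan connection. As a result the symmetries can be multivalued and unbounded along some components of the pluricanonical divisor. We remove these singularities locally in Section 4, and control their intersections in Section 6.

\section{Preliminaries and remarks}

\subsection{Notation}
$X$ is a connected compact complex manifold of dimension $n$. We put $V=\C^n$ and write $R\to X$ for the bundle of frames. A \emph{tensor} is a meromorphic section, on all of $X$, of the bundle associated with a rational representation $W$ of $GL(V)$. We view it as an equivariant map $R\dashrightarrow W$, which is meromorphic on a fibrewise projective compactification of $R$. Meromorphic functions and pluricanonical forms are tensors.

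Chern forms represent both the de Rham and the Dolbeault Chern classes. Hence Chern numbers can be computed in $H^n(X,\Omega^n_X)$, even if $X$ is not K\"ahler.

\subsection{Necessary conditions}
The conditions of our theorems are necessary by Theorem \ref{CD}, Hirzebruch proportionality and the next lemma.

\begin{lem}\label{nec}
If $K_X$ is ample, every slope zero tensor $\psi$ is semistable.
\end{lem}

\begin{proof}
By the Bochner principle \cite{Ko}, $\psi$ is parallel for the K\"ahler--Einstein metric. Define a Hermitian endomorphism $\mu$ of $T_{X,x}$ by $\tr(\mu A)=\langle A\psi_x,\psi_x\rangle$. It commutes with the holonomy, so its eigenspaces are tangent to factors of the universal cover. Each factor is Einstein with nonzero constant, so its complex structure lies in the holonomy algebra. Therefore $\mu\psi_x=0$, which gives $\tr\mu^2=0$ and $\mu=0$. By the Kempf--Ness theorem the orbit of $\psi_x$ is closed.
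\end{proof}

\section{Manifolds with a semistable tensor}

The prolongations of a Lie algebra $\fa\subset\mathfrak{gl}(U)$ are $\fa^{(j)}=(S^{j+1}U^*\otimes U)\cap(S^jU^*\otimes\fa)$.

\begin{teo}[Cartan, Kobayashi--Nagano \cite{KN}]\label{KN}
Let $\fa$ be complex and irreducible, with $\fa^{(1)}\neq0$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $\fa$ is one of $\mathfrak{gl}(U)$, $\mathfrak{sl}(U)$, $\mathfrak{csp}(U)$, $\mathfrak{sp}(U)$;
\item[(ii)] $\fa^{(2)}=0$ and $U\oplus\fa\oplus\fa^{(1)}$ is a simple graded Lie algebra.
\end{enumerate}
\end{teo}

In case (ii) we have $\fa=[U,\fa^{(1)}]$. Moreover the trace $\fa^{(1)}\to U^*$ is bijective, being a nonzero multiple of the Killing pairing.

Consider a holomorphic $G_0$-structure on $X$, with $G_0\subset GL(V)$ reductive. Fix a $G_0$-stable complement to the image of $V^*\otimes\g_0$ in $\Lambda^2V^*\otimes V$. Call a holomorphic $G_0$-connection \emph{admissible} if its torsion lies in this complement. Admissible connections exist locally, and form a torsor under the vector bundle $\mathcal G_1$ with fibre $\g_0^{(1)}$.

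\begin{prop}\label{structure}
Let $X$ have a semistable slope zero tensor and a nonzero Chern number. Then $K_X^n\neq0$. After a finite \'etale cover, $X$ has a $G_0$-structure with the following properties.
\begin{enumerate}
\item[(a)] $G_0$ is reductive. There is a holomorphic tensor $\psi_0$, constant on the structure, whose stabilizer has identity component $G_0$.
\item[(b)] $\g=V\oplus\g_0\oplus\g_0^{(1)}$ is a sum of simple graded Lie algebras $\g^i$. Write $V=\bigoplus V_i$ and $T_X=\bigoplus T_i$ accordingly. Then
\[\g_0^{(2)}=\bigoplus_{\dim V_i=1}S^3V_i^*\otimes V_i.\]
\item[(c)] Each local holomorphic connection on $K_X$ is induced by a unique admissible connection.
\end{enumerate}
\end{prop}

\begin{proof}
Let $W=S^{dn}V^*\otimes(\det V)^d$. Invariant polynomials on $W$, evaluated on the tensor, give holomorphic functions on $X$, hence constants. So $R$ is mapped into one fibre of $W\to W/\!\!/GL(V)$, and the closed orbit in this fibre is not $\{0\}$. By Luna's slice theorem \cite{Lu}, the fibre has an equivariant retraction onto its closed orbit, whose stabilizer is reductive. Composing with the retraction gives $\psi_0$. A finite cover reduces the structure group to the identity component, which proves (a).

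Decompose $V=\bigoplus V_i$ into irreducible modules, and put $\g_0^i=\g_0\cap\mathfrak{gl}(V_i)$. For $A\in\g_0^{(1)}$ and $i\neq j$ we have $A(V_i,V_j)\subset V_i\cap V_j=0$. Hence the prolongations of $\g_0$ are the direct sums of those of the $\g_0^i$.

Suppose that $(\g_0^i)^{(1)}\neq0$. If $\dim V_i=1$, then $\g^i:=V_i\oplus\g_0^i\oplus(\g_0^i)^{(1)}$ is $\mathfrak{sl}_2$. Otherwise apply Theorem \ref{KN} to the image $\fa$ of $\g_0$ in $\mathfrak{gl}(V_i)$, in which $\g_0^i$ is a nonscalar ideal. In case (i), $\g_0^i$ contains $\mathfrak{sl}(V_i)$ or $\mathfrak{sp}(V_i)$. Then $\psi_0$ does not involve the variables of $V_i$, so it is unstable, a contradiction. In case (ii) the module $\fa^{(1)}$ is irreducible, so $(\g_0^i)^{(1)}=\fa^{(1)}$ and $\g_0^i=\fa$. It follows that the trace embeds $\mathcal G_1$ into $\Omega^1_X$.

Now we argue with the Atiyah class, as Kobayashi--Ochiai and Beauville do. The Atiyah class of $T_X$ comes from the class $a\in H^1(X,\mathcal G_1)$ of the torsor of admissible connections. So each Chern number is the image of $a^n\in H^n(X,\Lambda^n\mathcal G_1)$ under a linear map. Therefore $a^n\neq0$ and $\mathcal G_1\cong\Omega^1_X$. This gives (b), (c) and $K_X^n\neq0$.
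\end{proof}

Put $T_i^\perp=\bigoplus_{j\neq i}T_j$. The projection of the Lie bracket to $T_i$ defines a partial connection on $T_i$ along $T_i^\perp$, the Bott connection. The next proof follows a familiar pattern, see \cite{BM}.

\begin{lem}\label{rational}
If moreover $K_X$ is pseudoeffective, then $X$ has no rational curve. If in addition $X$ is Moishezon, then $K_X$ is ample.
\end{lem}

\begin{proof}
Let $u\colon\PP^1\to X$ be nonconstant. We claim that each $u^*T_i$ is globally generated. Suppose that $T_i$ has rank one. Either $T_{\PP^1}\to u^*T_i$ is nonzero, or $u$ is tangent to $T_i^\perp$ and the Bott connection trivializes $u^*T_i$. The claim holds in both cases.

For the other summands we use the standard normalization of Cartan connections \cite[\S3.1]{CS}. Write $\g_1=\g_0^{(1)}$, and let $\partial$ be the differential of the complex $\Lambda^\bullet V^*\otimes\g$. Kostant's codifferential $\partial^*$ is equivariant for $P=G_0\ltimes\exp\g_1$, and $\ker\partial^*$ is a complement to $\operatorname{im}\partial$. Use this complement to define admissibility.

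A local admissible connection $\gamma$ gives Cartan connections $\theta+\gamma+\mathsf P$, where $\theta$ is the solder form and $\mathsf P$ has values in $V^*\otimes\g_1$. The term $\mathsf P$ changes the $\g_0$-part of the curvature by $\partial\mathsf P$. So it can be chosen such that $\partial^*$ kills the curvature, uniquely up to $\ker\partial=\g_0^{(2)}$. Exponentiating the cocycle $a$ gives a $P$-bundle on which these local Cartan connections agree up to $\g_0^{(2)}$. If $\dim V_i>1$, their $\g^i$-components therefore agree. Thus $T_i$ is a quotient of a bundle with fibre $\g^i$ which has a holomorphic connection. Such a bundle is trivial on $\PP^1$, and the claim follows.

The deformations of $u$ now cover an open set, and $\deg u^*K_X\leq-2$. This contradicts pseudoeffectivity.

A Moishezon manifold without rational curves is projective \cite{VP}. Then $K_X$ is nef by Mori's theorem, and big because $K_X^n\neq0$. The pluricanonical morphism contracts nothing, since its exceptional locus is covered by rational curves \cite{Ka}.
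\end{proof}

\section{Local symmetries and their singularities}

In Sections 4--6, $X$ carries the structure of Proposition \ref{structure}, and $0\neq s\in H^0(X,mK_X)$ has divisor $D$. Let $\nabla$ be the admissible connection on $X\setminus D$ for which $s$ is parallel. It is meromorphic on $X$, and it defines a parallelism $\varpi$ of $R$ over $X\setminus D$.

Let $\kk$ be the sheaf of holomorphic vector fields on $X\setminus D$ which preserve $\nabla$ and \emph{every} tensor. Killing fields of a connection extend along paths \cite{No}, so $\kk$ is a local system of finite dimensional Lie algebras. It lifts to $R$, where it preserves $\varpi$ and acts freely.

Let $f\colon X\dashrightarrow Y$ be the algebraic reduction, and put $r=n-\dim Y$. Our goal is $r=0$. The next lemma is a form of \cite[Theorem 2.1]{Du}.

\begin{lem}\label{orbits}
There are a tensor $\sigma\colon R\dashrightarrow W$, a subvariety $Z\subset W$ and a dense Zariski open set $X^*\subset X\setminus D$ with the following properties. Over $X^*$, $\sigma$ is a submersion to $Z_{\rm reg}$. For each frame $p$ at $x\in X^*$, evaluation maps $\kk_x$ bijectively onto $\ker d\sigma_p$, and surjectively onto $\ker df_x$.
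\end{lem}

\begin{proof}
Choose $\sigma$ of maximal generic rank. Near a general point of $R$, any given tensor is then a function of $\sigma$. This applies to the structure functions of $\varpi$ and to the derivatives of $\sigma$ along $\varpi$. By Cartan's theorem on coframes \cite[Ch.~14]{Ol}, $\ker d\sigma$ is generically spanned by local fields which preserve $\varpi$ and $\sigma$. These are the lifts of the sections of $\kk$.

By the theorems of Remmert and Chow, $\sigma$ dominates an algebraic variety $Z$ whose dimension is the rank of $\sigma$. By Rosenlicht's theorem, rational invariants separate the general $GL(V)$-orbits in $Z$. They give meromorphic functions on $X$ whose general common level sets have tangent spaces spanned by $\kk$. Conversely, $\kk$ kills all meromorphic functions.
\end{proof}

Call a prime divisor $E\subset X$ a \emph{leaf} if it is tangent to $T_i^\perp$ for some summand $T_i$ of rank one. The flows of $n-1$ local generators of $T_i^\perp$ sweep out, from any point, a smooth hypersurface germ. This germ lies in every branch through the point of every leaf of index $i$. Hence leaves are smooth, distinct leaves of the same index are disjoint, and any finite union of leaves has normal crossings. The normal bundle $T_i|_E$ has the Bott connection, so
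\begin{equation}\label{flat}
c_1(\hol_E(E))=0\quad\text{in } H^1(E,\Omega^1_E).
\end{equation}

\begin{prop}\label{model}
There is a union $\Sigma\subset D$ of leaves such that $\kk$ extends to a local system of holomorphic vector fields on $X\setminus\Sigma$, with the following local description. Let $E_1,\dots,E_k$ be the components of $\Sigma$ through a point $x\in X$, where $k\geq0$. Put $\beta_i=1+\operatorname{mult}_{E_i}(D)/m$. There are finite maps of smooth germs
\[(X,x)\xleftarrow{\ \rho\ }(\hat U,0)\xrightarrow{\ \rho'\ }(U',0),\]
a holomorphic pluricanonical form $s'$ on $U'$, and a Lie algebra $\kk'$ of holomorphic vector fields on $U'$, such that:
\begin{enumerate}
\item[(a)] For two coordinate systems $(t,y)$ and $(t,y')$ on $\hat U$, the maps are $\rho=(z,y)$ and $\rho'=(w,y')$. Here $z_i=t_i^m$, $w_i=t_i^{m\beta_i}$ and $E_i=\{z_i=0\}$, for $1\leq i\leq k$.
\item[(b)] $\rho^*s=\rho'^*s'$, and $\rho^*\kk=\rho'^*\kk'$ where $t_1\cdots t_k\neq0$.
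\item[(c)] For $v\in\kk'$, the function $v(w_i)$ depends on $w_i$ alone.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: components of $D$ which are not leaves.} Let $z=0$ be a local equation at a general point of such a component. If $0\neq dz\otimes u\in\g_0$, then $dz^3\otimes u\in\g_0^{(2)}$. So $dz\in V_i^*$ with $\dim V_i=1$, which is excluded. Hence $u\mapsto dz\otimes u$ embeds $V$ in $\mathfrak{gl}(V)/\g_0$. The equation $L_v\psi_0=0$ therefore implies a system
\[\partial_zv=\sum A_j\,\partial_{y_j}v+Bv\]
whose coefficients are holomorphic across $z=0$. Apply the linear Cauchy--Kovalevskaya theorem with data on $z=\epsilon$. The size of the domain of existence does not depend on $\epsilon$, so $v$ extends across $z=0$.

\emph{Step 2: leaves.} Let $E\subset D$ be a leaf of index $i$, and $\beta=1+\operatorname{mult}_E(D)/m$. At a point of $E$ lying on no other component of $D$, choose functions $y=(y_2,\dots,y_n)$ which are independent first integrals of $T_i$. Integrating $s^{1/m}$ along $T_i$, starting from $E$, gives an equation $z$ of $E$ such that
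\[s=(dw\wedge dy_2\wedge\dots\wedge dy_n)^m,\qquad w=z^\beta .\]
We work on a thin sector in $z$. A field which preserves $T_i$ and $s$ has the form
\[v=v'(y)+\bigl(c_v(y)-w\operatorname{div}v'\bigr)\partial_w,\]
where $v'$ is a field in the variables $y$. So $v$ is holomorphic in $(w,y)$ across $w=0$. If all the $c_v$ vanish identically, $\kk$ extends across $E$. Otherwise it extends at no nearby point of $E$, since $\partial_w$ is unbounded on $X$. The alternative is thus independent of the chosen point. Let $\Sigma$ be the union of the leaves of the second kind. By Hartogs' theorem, $\kk$ extends to $X\setminus\Sigma$.

\emph{Step 3: a transverse coordinate.} Let $E\subset\Sigma$, and let $c_v(y_0)\neq0$. The flow of $v$ crosses $w=0$, so:
\begin{quote}
$(*)$ a $v$-invariant holomorphic tensor field on the sector extends holomorphically, in the coordinates $(w,y)$, to a neighbourhood of $(0,y_0)$.
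\end{quote}
In particular $T_i^\perp$ extends. It is the kernel of a form $dw+w\sum b_j\,dy_j$ with bounded $b_j$. So $w=0$ and its translates by the flow are integral hypersurfaces, and $T_i^\perp$ is integrable on $X$.

Replace $z$ by the first integral of $T_i^\perp$ which agrees with $z$ on $y=y_0$. The new $w=z^\beta$ is the corresponding first integral in the $(w,y)$-space. Hence $v(w)$ is a holomorphic function $g_v(w)$ for every $v\in\kk$, and $g_v(0)\neq0$ for some $v$. Continuing $z$ along paths in $E$, we get a first integral with this property at every point of $E$.

\emph{Step 4: removing the leaves one at a time.} Choose such first integrals $z_1,\dots,z_k$ at $x$, numbering the summands so that $E_i$ has index $i$. Complete $z_1$ to coordinates $(z_1,y)$, where $y$ is constant along $T_1$ and includes $z_2,\dots,z_k$. With $w_1=z_1^{\beta_1}$ we have $v=g_v(w_1)\partial_{w_1}+v'(y)$.

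In the frame $(\partial_{w_1},\partial_y)$, the coefficients of $s$ and of the projections onto the $T_j$ are holomorphic in $(z_1,y)$. By $(*)$, they are holomorphic in $w_1$ for $y$ in some open set. So their Taylor series in $z_1$ involve only integral powers of $w_1$, and they are holomorphic in $(w_1,y)$ near the origin.

We have transported $s$, the splitting and $\kk$ to the $(w_1,y)$-space, where $\kk$ is singular only along $z_2\cdots z_k=0$. Repeat the construction for $z_2,\dots,z_k$, keeping the previous $w_j$ among the coordinates. This gives $U'$. The substitution $z_i=t_i^m$ makes all the changes of variables holomorphic, and (b) follows from the sector by analytic continuation.
\end{proof}

\section{The volume of the orbits}

This section is devoted to the following statement, which is the heart of the proof.

\begin{prop}\label{rank}
In each local model of Proposition \ref{model}, the orbit of $0$ under $\kk'$ has dimension $r$. Hence $\kk'$ defines a nonsingular foliation of $U'$.
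\end{prop}

\subsection{Invariant forms on the orbits}
We may assume $r>0$. Choose a modification $\tilde X\to X$, isomorphic over $X^*$, on which $f$ is holomorphic and the complement of $X^*$ has simple normal crossings. Fix a rational form $\xi\neq0$ of top degree on $Y$. Remove fibres from $X^*$, so that over $f(X^*)$ the form $\xi$ has no zeros or poles and $f$ is submersive on all strata of $\tilde X$. Then $f|_{X^*}$ is a locally trivial smooth fibration. Each fibre $F$ is Zariski open in a connected compact manifold $\tilde F$.

Write $s=(f^*\xi\wedge\vartheta)^m$. On each $F$, $\vartheta$ is a nowhere vanishing $r$-form with values in a local system $\mathbb L$ of rank one and finite order. Its $m$-th power is holomorphic on $\tilde F$. Hence
\[\Vol(F):=\int_F|\vartheta|^2<\infty .\]

Let $p$ be a frame at $x\in F$. Let $Q$ be the connected component through $p$ of the fibre of $\sigma$ over $X^*$. Let $H$ be the identity component of the stabilizer of $\sigma(p)$, an algebraic subgroup of $GL(V)$. The $GL(V)$-orbit of $\sigma$ is constant along $F$. So $Q$ is a principal $H$-bundle over a finite \'etale cover $\hat F$ of $F$.

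We have $T_pQ=\kk_x$. The $\kk$-invariant forms on $Q$ are those with constant coefficients with respect to $\varpi$. Evaluation at $p$ identifies them with the Chevalley--Eilenberg complex $\Lambda^\bullet\kk_x^*$. The tensor $s$ is constant on $Q$, so $\vartheta$ is single valued on $\hat F$ and invariant on $Q$.

The linear part at $x$ identifies the isotropy algebra $\mathfrak h_x\subset\kk_x$ with $\operatorname{Lie}H$. The kernel of the trace form on $\operatorname{Lie}H$ is the Lie algebra of the unipotent radical $H_u$. Shrinking $X^*$ beforehand, we assume that $l=\dim H/H_u$ is constant. The trace form determines, up to sign, an invariant holomorphic volume form $\nu$ on $H/H_u$. Put
\[\Psi=\vartheta\wedge\nu .\]
This is a well defined invariant $(r+l)$-form on $Q$. It is closed, because it comes from a holomorphic form of top degree on $Q/H_u$. Its value $\Psi_x\in\Lambda^{r+l}\kk_x^*$ depends only on $x$, up to roots of unity, and it varies holomorphically.

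\begin{lem}\label{periods}
Near each point of $X^*$ there is a constant Hermitian form $h$ on $\Lambda^{r+l}\kk^*$ such that $\Vol(F_x)=h(\Psi_x,\Psi_x)$, where $F_x$ is the fibre through $x$.
\end{lem}

\begin{proof}
\emph{Step 1: the volume is a Hermitian form in the periods.} Take a normal crossing compactification of the cyclic cover of $F$ which trivializes $\mathbb L$. There $\vartheta$ is square integrable, hence holomorphic. It restricts to zero on the boundary divisor for dimension reasons, so it defines a cohomology class relative to the boundary. Thus $[\vartheta]$ lies in the image of $H^r_c(F,\mathbb L)\to H^r(F,\mathbb L)$, and $\Vol(F)$ is computed by the Hermitian intersection form on this image. It follows that $\Vol(F)$ is a Hermitian form, with locally constant coefficients, in the periods of $\vartheta$ over compact twisted cycles.

It remains to show that each period equals $\ell(\Psi_x)$ near a given point $x_0$, for a constant linear form $\ell$. Fix a frame $p_0$ at $x_0$, with the corresponding $Q,H,\hat F$. By transfer, it suffices to treat the image of an ordinary compact $r$-cycle $\gamma$ of $\hat F$.

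\emph{Step 2: closed forms on $R$.} Near $p_0$ write $R=\mathcal K\times\Delta$. Here $\mathcal K$ is the local group of $\kk$, $\Delta\subset Z$ is a small ball, and $\sigma$ is the second projection. Let $Q_z$ be the component of $\sigma^{-1}(z)$ through $(1,z)$.

A cochain $\alpha\in\Lambda^{r+l}\kk^*$ gives an invariant form on $\mathcal K$, which we pull back to $\mathcal K\times\Delta$. Its coefficients with respect to $\varpi$ are functions on $\Delta$. So it extends to a holomorphic form $\tilde\alpha$ on the whole component of $\sigma^{-1}(\Delta)$ through $p_0$. The identity theorem shows that this construction commutes with the differentials. In particular $\tilde\alpha$ is closed if $\alpha$ is a cocycle, and exact if $\alpha$ is a coboundary.

\emph{Step 3: lifting the cycle.} Let $C\subset\hat F$ be a connected, relatively compact open set containing $\gamma$ and the image of $p_0$. Let $H_c\subset H$ be a maximal compact subgroup, and let $Q_c\subset Q$ be the part over $C$ of a smooth reduction to $H_c$ through $p_0$. The preimage $\tilde\gamma$ of $\gamma$ in $Q_c$ is a compact $(r+l)$-cycle.

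By Lemma \ref{orbits}, for $z$ near $\sigma(p_0)$ the inclusion of $Q_c$ deforms to maps $j_z\colon Q_c\to Q_z$ which cover the transport of $C\to F$ into the nearby fibres of $f$. Let $\gamma_z$ be the transported cycle. Integration along the fibres of $Q_c\to C$ gives
\[\int_{j_z\tilde\gamma}\Psi=\int_{\gamma_z}c\,\vartheta ,\]
where $c$ is the integral of $\nu$ over the image of a fibre. This is an integral multiple of the integral of $\nu$ over a maximal compact subgroup of the connected stabilizer of $z$. There are only countably many conjugacy classes of compact connected subgroups of $GL(V)$. So the continuous function $c$ takes countably many values, and is constant. It is nonzero, because $H_c$ is a real form of $H/H_u$.

For cocycles $\alpha$ put $\ell(\alpha)=c^{-1}\int_{j_z\tilde\gamma}\tilde\alpha$. By Stokes' theorem this does not depend on $z$, and it vanishes on coboundaries. If $\alpha$ is the value of $\Psi$ at $(1,z)$, then $\tilde\alpha|_{Q_z}=\Psi$, so $\ell(\alpha)=\int_{\gamma_z}\vartheta$. The value of $\Psi$ at $(g,z)$ differs from $\alpha$ by the coadjoint action of $g$, which is trivial on cohomology. Hence the period equals $\ell(\Psi_x)$ for all $x$ near $x_0$.
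\end{proof}

\subsection{Proof of Proposition \ref{rank}}
Choose representatives of the germs such that $\rho'$ is finite, $\rho$ has bounded degree, and the fields of $\kk'$ are holomorphic near the closure of $U'$. The set $\rho^{-1}(X^*)$ is connected, and on it $\kk$ is the constant system $\kk'$. Both sides of the formula in Lemma \ref{periods} are real analytic. So the formula holds on all of $\rho^{-1}(X^*)$ with one form $h$.

Fix a Hermitian norm on $\kk'$ and the Euclidean metric on $U'$. Let $\ev\colon\kk'\to T_{U'}$ be evaluation. The trace form on the isotropy algebras is bounded, since the derivatives of the fields of $\kk'$ are bounded. So $\nu$ is bounded, and at every point of $\rho^{-1}(F)$
\[\Vol(F)\leq C\,|\Psi|^2\leq C'\,|\Lambda^r\ev|^2\,|\vartheta|^2 ,\]
with constants independent of $F$.

The closure $A$ of $\rho'(\rho^{-1}F)$ is a $\kk'$-invariant analytic subset of $U'$ of pure dimension $r$. Divide the inequality by $\Vol(F)\,|\Lambda^r\ev|^2$ and integrate. We get
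\begin{equation}\label{bound}
\int_A|\Lambda^r\ev|^{-2}\,d\mathrm{vol}\leq C'\deg\rho .
\end{equation}

Suppose that the orbit of $0$ has dimension $r-d$ with $d>0$. Flow a transversal to this orbit along $r-d$ fields of $\kk'$ which are independent at $0$. This gives coordinates $(a,b)$ near $0$, with $a\in\C^{r-d}$, in which the orbit is $b=0$. In these coordinates $A$ is the product of a polydisk in $a$ with an analytic set $B$ of pure dimension $d$. The rank of $\ev$ is $r-d$ along $b=0$, so $|\Lambda^r\ev|=O(|b|^d)$. By \eqref{bound}, $\int_B|b|^{-2d}\,d\mathrm{vol}$ is bounded independently of $F$.

On the other hand, we can choose $F$ so that $B$ passes arbitrarily close to $0$. The components of $B$ are not compact, so $B$ then contains points $b_j$ with $|b_j|=2^{-j}$ for arbitrarily many $j$. The balls with centre $b_j$ and radius $2^{-j-2}$ are disjoint. By Lelong's lower bound for the volume of an analytic set, each ball contributes at least a fixed positive amount to the integral. This is a contradiction. \qed

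\section{Manifolds whose universal cover is the polydisk or a tube domain}

We first show that the components of $\Sigma$ cannot cut a fibre of $f$ down to points. In this section ``general'' means outside a set of measure zero in $Y$.

\begin{lem}\label{compact}
The closure $\bar F\subset X$ of a general fibre is a submanifold, transverse to all intersections of components of $\Sigma$.
\end{lem}

\begin{proof}
Let $\phi$ be a meromorphic function on $X$, and consider a local model. The characteristic polynomial of $\rho^*\phi$ with respect to $\rho'$ has meromorphic coefficients killed by $\kk'$. By Proposition \ref{rank} they have a common denominator $a$ which is a holomorphic first integral of $\kk'$. Where $\rho'^*a\neq0$, the function $\phi$ is locally bounded, hence holomorphic.

Now $\rho'^*a$ is constant on each irreducible component of the closure of $\rho^{-1}F$. These constants are nonzero for general $F$, since on $\rho^{-1}(X^*)$ the function $\rho'^*a$ is locally a nonzero holomorphic function of $f$. Finitely many local models cover $X$, so $\phi$ is holomorphic near the general $\bar F$. Taking for $\phi$ the affine coordinates of $Y$, we see that $f$ is holomorphic near $\bar F$. Sard's theorem concludes the proof.
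\end{proof}

\begin{lem}\label{big}
Let $M$ be a connected compact complex manifold of dimension $r\geq1$. Let $E_1,\dots,E_r$ be smooth connected divisors which satisfy \eqref{flat}, have normal crossings and have a common point. Then $L=\sum E_i$ is big.
\end{lem}

\begin{proof}
This is clear for $r=1$. For $r>1$, induction applied to the components of the $E_i\cap E_j$ through the common point shows that each $E_i$ is Moishezon. By \eqref{flat}, $L$ has nonnegative degree on every curve, so it is nef on a projective modification of $E_i$. Hence $h^q(E_i,jL+A)=O(j^{r-2})$ for $q>0$ and any fixed line bundle $A$ \cite[1.4.40]{La}. Adding the $E_i$ one at a time gives $h^q(M,jL)=O(j^{r-1})$ for $q>0$. Finally $L^r=r!\,E_1\cdots E_r>0$ by \eqref{flat}, and Riemann--Roch applies.
\end{proof}

\begin{lem}\label{tangent}
Suppose $r>0$. In every local model there is $v\in\kk'$ with $v(0)\neq0$ and $v(w_i)(0)=0$ for all $i$. In particular $k<n$.
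\end{lem}

\begin{proof}
Otherwise, after renumbering, $w_1,\dots,w_r$ are coordinates on the orbits of $\kk'$. Every orbit near $0$ then meets $w_1=\dots=w_r=0$. Take a point of $\hat U$ near $0$ which lies over a general fibre $F$. The component through this point of the preimage of the corresponding orbit maps onto the orbit by $\rho'$, and into $\bar F$ by $\rho$. So $\bar F$ meets $E_1\cap\dots\cap E_r$. By Lemmas \ref{compact} and \ref{big}, $L=\hol_X(\Sigma)$ is big on $\bar F$.

This is impossible for an algebraic reduction \cite[\S12]{Ue}. Indeed, by base change, the sections of $jL$ on a general fibre extend to $\tilde X$ after twisting by an ample bundle from $Y$. Their ratios are meromorphic functions on $X$, so they are constant on $F$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{tube} and \ref{polydisk}]
Necessity was shown in Section 2. For sufficiency, by Theorem \ref{CD} we must prove that $K_X$ is ample. We may do so on the cover given by Proposition \ref{structure}. By Lemma \ref{rational} it is enough to show that $r=0$. We assume $r>0$ and deduce $K_X^n=0$, which contradicts Proposition \ref{structure}.

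Write $D=D'+D''$, where $D''$ is the part supported on $\Sigma$. In a local model $\rho^*D'=\rho'^*\operatorname{div}(s')$. The divisor of $s'$ is $\kk'$-invariant, so by Proposition \ref{rank} it is defined by a first integral $g'$ of $\kk'$. The norm of $\rho'^*g'$ with respect to $\rho$ is an equation of $m^kD'$ which is killed by $\kk$. Hence $\hol_X(m^nD')$ has transition functions $g_{ab}$ killed by $\kk$.

Expand $m^nK_X^n=(D'+D'')^n$. By \eqref{flat}, each term which contains a component of $\Sigma$ twice is zero. The other terms are combinations of numbers $D'^{\,n-k}\cdot S$. Here $S$ is a component of the intersection of $k$ distinct components of $\Sigma$, and $S=X$ for $k=0$. By Lemma \ref{tangent}, $\dim S=n-k>0$.

Let $x\in S$ lie on no further component of $\Sigma$, and take $v$ as in Lemma \ref{tangent}. By Proposition \ref{model}(c), $w_i$ divides $v(w_i)$. So $v$ lifts to a holomorphic field on $\hat U$ tangent to $\{t=0\}$, which $\rho$ identifies with $S$. This gives a nonzero vector of $T_{S,x}$ on which all the $dg_{ab}$ vanish. Therefore the \v Cech cocycle
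\[d\log g_{a_0a_1}\wedge\dots\wedge d\log g_{a_{n-k-1}a_{n-k}},\]
with values in $\Omega^{n-k}_S$, vanishes identically. Its class computes $D'^{\,n-k}\cdot S$ up to a nonzero factor. So all the terms vanish, and $K_X^n=0$.
\end{proof}

\section{Threefolds with pseudoeffective canonical bundle}

We now prove Theorem \ref{psef}. By Lemma \ref{rational}, $X$ has no rational curve, and we only need to show that it is Moishezon. Curves, and surfaces with $K_X^2>0$, are projective. The remaining case is the following.

\begin{prop}
Let $X$ be a compact complex threefold without rational curves. If $K=K_X$ is pseudoeffective and $K^3>0$, then $K$ is big.
\end{prop}

\begin{proof}
We have $h^0(jK)\geq\chi(jK)-h^2(jK)$, so we estimate $h^2(jK)$. Let $T$ be a positive curvature current of $K$. Let $N$ be the divisorial part of its Siu decomposition, possibly an infinite sum. Fix a Gauduchon metric $\omega$.

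For $0<\epsilon<1$, Demailly's regularization \cite{De} gives a curvature current $T_\epsilon\geq-\epsilon\omega$ of $K$ with analytic singularities. Its divisorial part is a $\mathbb Q$-divisor $N_\epsilon\leq N$. Let $X(2)$ be the set where $T_\epsilon$ is smooth, with two negative eigenvalues and one positive eigenvalue. There $T_\epsilon^3\leq C\epsilon^2(T_\epsilon+\epsilon\omega)\wedge\omega^2$. Since $dd^c\omega^2=0$, we get $\int_{X(2)}T_\epsilon^3\leq C'\epsilon^2$, with $C'$ independent of $\epsilon$.

Take $j$ sufficiently divisible, and let $\mathcal I_j$ be the multiplier ideal of $j(T_\epsilon-N_\epsilon)$. The singular Morse inequalities \cite{Bo} bound $h^2(j(K-N_\epsilon)\otimes\mathcal I_j)$ by $\frac{j^3}{6}\int_{X(2)}T_\epsilon^3+o(j^3)$. The ideal $\mathcal I_j$ defines a subspace of dimension at most one. Hence
\begin{equation}\label{morse}
h^2(jK-jN_\epsilon)\leq C'\epsilon^2j^3+o(j^3).
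\end{equation}

We pass from $B=jN_\epsilon$ to $B=0$ by removing one prime divisor at a time. Given $B\neq0$, let $\tau\leq j$ be the least number with $B\leq\tau N$. Choose a component $E$ of $B$ along which equality holds. By duality on $E$,
\[h^2(jK-B+E)\leq h^2(jK-B)+h^0\bigl(E,K-(jK-B)\bigr).\]
We claim that the last term is $O(j)$ for fixed $\epsilon$. Let $S$ be the minimal resolution of the normalization of $E$.

Suppose that $S$ is not projective. If it has algebraic dimension $0$, every line bundle has $h^0\leq1$. If it has algebraic dimension $1$, the moving part of a linear system consists of fibres of the algebraic reduction. Their number is bounded in terms of the Gauduchon degree, which is $O(j)$.

Suppose that $S$ is projective, and let $\deg$ be the degree with respect to an ample class on $S$. A positive closed current with generic Lelong number zero along $E$ has a class of degree $\geq0$, as one sees by regularizing it and restricting to general curves. Thus $\deg(\tau K-B)\geq0$. Likewise $\deg(K-\lambda E)\geq0$, where $\lambda>0$ is the coefficient of $E$ in $N$. The surface $S$ is not ruled, so adjunction gives $\deg(K+E)\geq\deg K_S\geq0$. The last two inequalities imply $\deg K\geq0$, and so $\deg(jK-B)\geq0$. The degree of $K-(jK-B)$ is therefore bounded above, and so is its $h^0$. This proves the claim.

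There are $O(j)$ steps, so \eqref{morse} holds for $h^2(jK)$ as well. Choosing $C'\epsilon^2<K^3/6$ finishes the proof.
\end{proof}

\section{Manifolds with a semispecial tensor whose universal cover is not the polydisk}

We construct the examples of Proposition \ref{examples}.

\subsection*{(a) An unstable tensor}
Let $C$ be a curve of genus $2$, with a holomorphic form $\alpha\neq0$. Let $A$ be an abelian surface. The tensor $\alpha^3/(\alpha\wedge dz_1\wedge dz_2)$ on $C\times A$ vanishes to order at least two at any point over a zero of $\alpha$. Let $X$ be the blow-up of such a point. The exceptional divisor $E$ has discrepancy two, so the tensor lifts holomorphically to $X$. We have $K_X^3=8E^3=8$ and $P_2(X)=3$. For $n>3$ take $X\times C^{n-3}$.

\subsection*{(b) A threefold of Schottky type}
This is an instance of the construction of Nori, studied in general in \cite{MO}. Let $g\geq2$, and let $B_1,B_1',\dots,B_g,B_g'\subset\PP^1$ be disjoint closed round disks. Let $\gamma_j$ be a M\"obius map which sends the exterior of $B_j$ onto the interior of $B_j'$.

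For a disk $B$, let $M(B)\subset(\PP^1)^3$ be the set of triples with at least two entries in $B$. These $2g$ sets are disjoint topological manifolds with boundary. Acting diagonally, $\gamma_j$ maps the complement of $M(B_j)$ onto the interior of $M(B_j')$. Remove the interiors of the sets $M(B)$ and glue the boundaries by the $\gamma_j$. The result is a compact complex threefold $X$ with infinite fundamental group and $T_X=L_1\oplus L_2\oplus L_3$, so (1) holds.

Inclusion and exclusion gives $e(M(B))=4$, and the boundaries have odd dimension. So $e(X)=8-8g$. The transition functions of $L_i$ depend on one variable, so $c_1(L_i)^2=0$ in $H^2(X,\Omega^2_X)$. Hence $K_X^3=-6e(X)=48(g-1)>0$.

Let $U$ be the union of the disks. Choose M\"obius maps $g_2,g_3$ such that $U$, $g_2^{-1}U$, $g_3^{-1}U$ are disjoint. Then $z\mapsto(z,g_2z,g_3z)$ is a rational curve in $X$ on which $T_X$ is ample. If $X$ were bimeromorphic to a K\"ahler manifold, it would be rationally connected, hence simply connected.

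\subsection*{(c) A regular elliptic surface}
Start from a rational elliptic surface with twelve nodal fibres. Perform logarithmic transformations of order two on six smooth fibres. The resulting surface $X\to\PP^1$ has $q=0$. Let $F$ be a fibre, and let $2F_1,\dots,2F_6$ be the double fibres. Then $K_X\equiv-F+\sum F_i$, so $2K_X\equiv4F$ and $P_2=5$.

The saturation of the pull-back of $\Omega^1_{\PP^1}$ in $\Omega^1_X$ is $L\equiv-2F+\sum F_i$. The class
\[\eta=K_X-2L\equiv3F-\sum F_i\]
is $2$-torsion. Thus $\hol_X\cong L^2(-K_X)\otimes\eta$ is a saturated subsheaf of $S^2\Omega^1_X(-K_X)\otimes\eta$.

The fibration is not isotrivial. So on a general fibre $\Omega^1_X$ is the nonsplit extension of $\hol_F$ by $\hol_F$, and its symmetric square has a one dimensional space of sections. Every global section therefore lies in the above subsheaf, and $h^0(S^2\Omega^1_X(-K_X)\otimes\eta)=1$. \qed

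\end{document}
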